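\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{{\overline{\mathbb Q}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\EE}{{\mathcal E}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Gal}{{\mathrm{Gal}}}

\title{Fields generated by sums and products of arbitrarily many singular moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $x_1,\dots,x_n$ be singular moduli with pairwise distinct discriminants. We prove that their sum generates $\Q(x_1,\dots,x_n)$, for every~$n$ and without exception. The same holds for the product if the $x_i$ are non-zero and their fundamental discriminants are pairwise distinct. Moreover, every linear combination with non-zero rational coefficients, and every non-zero monomial with non-zero exponents, generates a subfield whose index is bounded by an effective absolute constant.
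\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The $j$-invariants of elliptic curves with complex multiplication are called \textsl{singular moduli}. The \textsl{discriminant} of a singular modulus is the discriminant~$\Delta$ of the endomorphism ring of the curve. Its \textsl{fundamental discriminant} is the discriminant of its \textsl{CM field} $\Q(\sqrt\Delta)$. The singular moduli of discriminant~$\Delta$ are algebraic integers and make up one Galois orbit over~$\Q$, whose size is the class number $h(\Delta)$. We refer to~\cite{Co13} for these facts.

André's theorem~\cite{An98} has led to much explicit work on relations between singular moduli. The pairs with rational sum were found in~\cite{ABP15}, and those with rational product in~\cite{BLP16}. Faye and Riffaut strengthened both results to a primitive element theorem.

\begin{theorem}[\cite{FR18}]
\label{thfr}
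Let $x,y$ be singular moduli, and let $\theta=x+y$, or $\theta=xy\ne0$. Then $[\Q(x,y):\Q(\theta)]\le2$, and $\Q(\theta)=\Q(x,y)$ if the discriminants of $x$ and~$y$ are distinct.
\end{theorem}

For two singular moduli this has been extended in several ways. Bilu, Faye and Zhu~\cite{BFZ20} treated $x+\alpha y$ with $\alpha\in\Q^\times$, and Fowler~\cite{Fo23} treated equal powers of $x$ and~$y$. Bilu, Gun and Tron~\cite{BGT} treated all monomials in $x,y$ when one of the discriminants is at least $10^8$ in absolute value.

Less is known for more singular moduli. Fowler and Tron~\cite{FT} solved the equation $x_1-x_2=x_3-x_4$. For general~$n$ there are the effective results on linear relations of Bilu and Kühne~\cite{BK20}, Binyamini~\cite{Bi20} and Fowler~\cite{Fo24,Fo26}, and the finiteness theorem for multiplicative relations of Pila and Tsimerman~\cite{PT17}. These give information on primitive elements when the discriminants are large in terms of~$n$.

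In this article we obtain statements that do not depend on~$n$ at all.

\begin{theorem}
\label{thsum}
Let $x_1,\dots,x_n$ be singular moduli with pairwise distinct discriminants, and let $\eps_1,\dots,\eps_n\in\{\pm1\}$. Then
$$
\Q(\eps_1x_1+\dots+\eps_nx_n)=\Q(x_1,\dots,x_n).
$$
\end{theorem}

\begin{theorem}
\label{thprod}
Let $x_1,\dots,x_n$ be non-zero singular moduli with pairwise distinct fundamental discriminants, and let $\eps_1,\dots,\eps_n\in\{\pm1\}$. Then
$$
\Q(x_1^{\eps_1}\cdots x_n^{\eps_n})=\Q(x_1,\dots,x_n).
$$
\end{theorem}

If a fixed finite set of singular moduli is left aside, then the coefficients and exponents may be arbitrary, and distinct discriminants suffice for products too.

\begin{theorem}
\label{thgen}
There is an effectively computable absolute constant~$C$ with the following property. Let $x_1,\dots,x_n$ be non-zero singular moduli with pairwise distinct discriminants $\Delta_1,\dots,\Delta_n$, and let
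$$
\theta=a_1x_1+\dots+a_nx_n\quad(a_i\in\Q^\times)
\qquad\text{or}\qquad
\theta=x_1^{a_1}\cdots x_n^{a_n}\quad(a_i\in\Z\smallsetminus\{0\}).
$$
Then $\Q(\theta)$ contains every $x_i$ with $|\Delta_i|>C$. In particular, the index $[\Q(x_1,\dots,x_n):\Q(\theta)]$ is bounded by an effective absolute constant.
\end{theorem}

Here the index is not always~$1$. For linear combinations see \cite[Example~1.4]{BFZ20}. For monomials, put $\varphi=(1+\sqrt5)/2$ and consider the singular moduli
$$
x=632000+282880\sqrt5,\qquad y=\frac{-191025+85995\sqrt5}{2},\qquad z=-2^{15}5^{3/2}\varphi^{12},
$$
of discriminants $-20$, $-15$ and $-35$. We have $y/x=(27/64)\varphi^{-14}$, and therefore $x^{-12}y^{12}z^{14}=2^{138}3^{36}5^{21}$ is rational.

One expects Theorem~\ref{thprod} to hold whenever the discriminants are pairwise distinct. We do not prove this in full. By Theorems~\ref{thprod} and~\ref{thgen}, it holds if those $x_i$ with $|\Delta_i|\le C$ have pairwise distinct fundamental discriminants. Theorem~\ref{thgen} also reduces the general statement to finitely many tuples, which we have not checked.

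When discriminants are repeated, an automorphism may permute the summands. The natural field attached to a finite set~$S$ of singular moduli is then the field $k_S$ generated by the coefficients of the polynomial $\prod_{x\in S}(T-x)$. Recall that the singular moduli of each discriminant are partitioned into \textsl{genera} (see Section~\ref{sfields}).

\begin{theorem}
\label{thset}
Let $S$ be a finite set of singular moduli and let $\theta$ be the sum of its elements.
\begin{enumerate}
\item The field $k_S$ is generated over $\Q(\theta)$ by square roots of rational numbers.
\item We have $k_S=\Q(\theta)$ if all elements of~$S$ have the same fundamental discriminant, and also if~$S$ contains no complete genus.
\item As $S$ varies, $[k_S:\Q(\theta)]$ is unbounded.
\end{enumerate}
\end{theorem}

Dominant singular moduli play the same role here as in~\cite{FR18}. To separate different CM fields we use determinants of dihedral representations. Unlike the results on intersections of class fields applied in~\cite{BK20}, this loses nothing as~$n$ grows. The two-step treatment of Tatuzawa's exceptional field follows~\cite{BK20,Bi20}. The use of Kronecker's limit formula to find primitive elements goes back at least to Ramachandra~\cite{Ra64}.

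Sections~\ref{sprem} and~\ref{sfields} contain the auxiliary results. Theorems~\ref{thsum} and~\ref{thset} are proved in Section~\ref{ssum}, Theorem~\ref{thprod} in Section~\ref{sprod}, and Theorem~\ref{thgen} in Section~\ref{sgen}.

\section{Preliminaries}
\label{sprem}

We write $\Delta=Df^2$, with $D$ the fundamental discriminant and $f$ the conductor. We put $X=X_\Delta=\pi|\Delta|^{1/2}$ and $\rho=e^{2\pi i/3}$. The following facts are standard.

\begin{itemize}
\item The singular moduli of discriminant $\Delta$ are the numbers $j\bigl((-b+\sqrt\Delta)/2a\bigr)$, where $(a,b,c)$ runs through the reduced primitive forms of discriminant~$\Delta$. They are conjugate over $\Q(\sqrt\Delta)$.
\item One form has $a=1$. The corresponding singular modulus $x_\Delta$ is real and is called \textsl{dominant}. At most two forms have $a=2$; if there are two, their classes are mutually inverse.
\item We have $h(\Delta)\le|\Delta|/3$ and $h(\Delta)\ll|\Delta|^{1/2}\log|\Delta|$. If $h(\Delta)\ge2$ then $\Delta=-15$ or $|\Delta|\ge20$. If $h(\Delta)\ge4$ then $|\Delta|\ge39$.
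\end{itemize}

By \cite[Lemma~1]{BMZ13}, the singular modulus $x$ attached to $(a,b,c)$ satisfies
\begin{equation}
\label{ebmz}
\bigl||x|-e^{X/a}\bigr|\le2079.
\end{equation}
Hence, for $h=h(\Delta)\ge2$,
\begin{equation}
\label{edom}
\bigl||x_\Delta|-e^X\bigr|+\sum_{y\ne x_\Delta}|y|\le2079h+(h-1)e^{X/2}\le0.03e^X,
\end{equation}
where $y$ runs through the other singular moduli of discriminant~$\Delta$. For the last inequality use $h=2$ if $\Delta=-15$, and $h\le|\Delta|/3$ otherwise.

We need a lower bound that is stronger than the bound $700|\Delta|^{-3}$ of~\cite{BFZ20}.

\begin{lemma}
\label{llow}
A non-zero singular modulus $x$ of discriminant $\Delta$ satisfies $|x|\ge216|\Delta|^{-3/2}$.
\end{lemma}

\begin{proof}
We may assume that $|x|<1728$. Let $V$ be the component of the set $\{|j|<1728\}$ containing~$\rho$, and put $w=(z-\rho)/(z-\bar\rho)$. The function $j$ identifies the disc of radius $1728$ with the quotient of~$V$ by the stabilizer of~$\rho$. Hence $w^3$ is a holomorphic function of~$j$ on this disc. It vanishes at~$0$ and is bounded by~$1$, so Schwarz's lemma gives $|j(z)|\ge1728|w|^3$ on~$V$.

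Write $x=j(z)$ with $z=(-b+\sqrt\Delta)/2a\in V$, where $(a,b,c)$ is a form of discriminant~$\Delta$. With $t=2a-b+2c$ we have
$$
|w|^2=\frac{t-\sqrt{3|\Delta|}}{t+\sqrt{3|\Delta|}}.
$$
Since $t^2-3|\Delta|$ is a positive multiple of~$4$ and $|\Delta|\ge4$, it follows that $|w|\ge(3|\Delta|+4)^{-1/2}\ge\frac12|\Delta|^{-1/2}$.
\end{proof}

The next lemma is a simple instance of the method of Gross and Zagier~\cite{GZ85}.

\begin{lemma}
\label{lprime}
Let $q\equiv2\bmod3$ be an odd prime and $\gq$ a prime of $\Qb$ above it. Let $\Delta\ne-3$ have conductor prime to~$q$.
\begin{enumerate}
\item If $\gq$ divides a singular modulus of discriminant $\Delta$, then
\begin{equation}
\label{egross}
3|\Delta|=t^2+4q|\beta|^2\qquad\text{for some } t\in\Z,\ \beta\in\Z[\rho]\smallsetminus\{0\}.
\end{equation}
\item Assume that $q^2>3|\Delta|$. Assume also that $3|\Delta|-4q$ is a square, or that $3|\Delta|-16q$ is an odd square. Then $\gq$ divides exactly one singular modulus of discriminant~$\Delta$.
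\end{enumerate}
\end{lemma}

\begin{proof}
In characteristic $q$ the curve with $j=0$ is supersingular. Its endomorphism ring is
$$
R=\bigl\{(\sqrt{-3})^{-1}(\alpha+\beta F):\alpha,\beta\in\Z[\rho],\ \alpha\equiv\beta\bmod\sqrt{-3}\bigr\},
$$
where $F^2=-q$ and $F\alpha=\bar\alpha F$, and $R^\times=\langle-\rho\rangle$. The elements of trace zero in $\Z+2R$ form the lattice of vectors
$$
(\sqrt{-3})^{-1}(t+2\beta F),\qquad t\in\Z,\quad\beta\in\Z[\rho],\quad t\equiv-\beta\bmod\sqrt{-3}.
$$
Such a vector has norm $(t^2+4q|\beta|^2)/3$. Conjugation by~$\rho$ multiplies $\beta$ by~$\rho^2$.

We use Deuring's theory in the following form (see~\cite{GZ85,Gr87,EOY05}). A singular modulus of discriminant~$\Delta$ divisible by~$\gq$ gives a primitive vector of norm~$|\Delta|$, namely the image of~$\sqrt\Delta$. If $q\nmid\Delta$, this is a bijection onto the set of primitive vectors of norm $|\Delta|$, taken up to sign and conjugation by~$R^\times$. The primitive vectors with $\beta=0$ have norm~$3$, and the first statement follows.

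Under the hypotheses of the second statement, $3|\Delta|=t_0^2+4qm$ with $m\in\{1,4\}$. Here $3\nmid t_0$ and $0<t_0<q$, so $q\nmid\Delta$. Any vector of norm $|\Delta|$ has $t\equiv\pm t_0\bmod2q$ and $|t|<q$. Up to sign, it therefore has $t=t_0$ and $|\beta|^2=m$. Three of the six such $\beta$ satisfy the congruence modulo $\sqrt{-3}$. They give primitive vectors, which are conjugate under~$R^\times$.
\end{proof}

\section{Fields generated by singular moduli}
\label{sfields}

Let $K$ be an imaginary quadratic field of discriminant~$D$. Its ring class field $K[N]$ is generated over~$K$ by any singular modulus of discriminant $DN^2$. We identify $H_N=\Gal(K[N]/K)$ with the class group of this discriminant. The group $\Gal(K[N]/\Q)$ is generated by $H_N$ and complex conjugation, which acts on $H_N$ by inversion. Moreover, $K[N]\cap K[N']=K[\gcd(N,N')]$.

A \textsl{genus} is an orbit of singular moduli of discriminant $DN^2$ under the group of squares~$H_N^2$. The fixed field of $H_N^2$ is generated by square roots of rational numbers.

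\begin{lemma}
\label{lsep}
Let $K_1,\dots,K_r$ be distinct imaginary quadratic fields, and let $u_k$ belong to a ring class field $L_k$ of~$K_k$. Fix $k$ and $\tau\in\Gal(L_k/K_k)^2$. If $u_1+\dots+u_r=0$, then $\tau u_k=u_k$. If $u_1\cdots u_r=1$, then $\tau u_k/u_k$ is a root of unity.
\end{lemma}

\begin{proof}
Let $L=L_1\cdots L_r$. Consider the semisimple representation $L\otimes_\Q\C$, respectively $L^\times\otimes_\Z\C$, of $\Gal(L/\Q)$. In either one the sum of the vectors $u_l\otimes1$ is zero.

The non-zero isotypic components of $u_l\otimes1$ belong to irreducible representations of $\Gal(L_l/\Q)$. Such a representation is either one-dimensional and trivial on squares, or two-dimensional and induced from a character of $\Gal(L_l/K_l)$. In the second case its determinant is the quadratic character of~$K_l$. Hence a two-dimensional representation can occur for at most one~$l$. Since the sum is zero, it occurs for none. Thus $\tau$ fixes $u_k\otimes1$.
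\end{proof}

We call $DN^2$ \textsl{$2$-elementary} if $H_N^2=1$. All singular moduli of a $2$-elementary discriminant~$\Delta$ generate the same real multiquadratic field $F_\Delta$, which is given by genus theory.

\begin{proposition}
\label{ptable}
The $2$-elementary discriminants with $h(\Delta)>1$ are the $88$ discriminants of Table~\ref{ta}, and possibly some others, all having the same fundamental discriminant~$D_*$. If there are such others, then $|D_*|>1.9\cdot10^7$.
\end{proposition}

\begin{proof}
By \cite[Proposition~2.11]{BGT} and \cite[Section~3.2]{FT}, there is a $D_*$ with $h(D_*)\ge128$ such that every $2$-elementary $\Delta$ has $D=D_*$ or $|\Delta|\le7392$. Those with $|\Delta|\le7392$ form the classical list of $101$ discriminants, $13$ of which have class number one. If $D_*$ occurs, it is itself $2$-elementary, so it has at least $8$ prime factors. Hence $|D_*|\ge4\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19$.
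\end{proof}

\begin{table}[t]
\caption{The known $2$-elementary discriminants with $h(\Delta)>1$. The square roots of the numbers~$d$ generate $F_\Delta$. The primes~$q$ and the order of the entries (read row by row) are used in Subsection~\ref{ssprimes}.}
\label{ta}
\medskip
\centering\scriptsize\setlength{\tabcolsep}{2.5pt}
\begin{tabular}{rlr|rlr|rlr|rlr}
$|\Delta|$&$d$&$q$&$|\Delta|$&$d$&$q$&$|\Delta|$&$d$&$q$&$|\Delta|$&$d$&$q$\\ \hline
7392&2,3,7,11&5519&5460&3,5,7,13&4091&5280&2,3,5,11&3911&3360&2,3,5,7&2399\\
3040&2,5,19&2111&2080&2,5,13&1559&1848&2,21,33&1361&1632&2,3,17&1223\\
1540&5,7,11&1151&1380&3,5,23&1031&1428&3,7,17&971&1320&5,6,22&941\\
1248&2,3,13&911&1120&2,5,7&839&1012&11,23&743&1092&3,7,13&719\\
960&2,3,5&719&928&2,29&647&3315&5,13,17&599&760&2,5&569\\
3003&13,21,33&563&840&5,6,14&509&672&2,3,7&503&660&3,5,11&491\\
708&3,59&467&520&5,13&389&532&7,19&383&480&2,3,5&359\\
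448&2,7&311&420&3,5,7&311&408&2,17&281&1995&5,21,57&269\\
1435&5,41&269&372&3,31&263&352&2,11&263&340&5,17&251\\
312&2,13&233&288&2,3&191&240&3,5&179&232&29&173\\
228&3,19&167&795&5,53&149&1155&5,21,33&131&715&5,13&131\\
180&3,5&131&627&33,57&107&148&37&107&595&5,17&101\\
555&5,37&101&168&6,14&101&483&21,69&89&132&3,11&83\\
112&7&83&435&5,29&71&96&2,3&71&160&2,5&71\\
100&5&71&315&5,21&59&84&3,7&59&403&13&53\\
72&6&53&427&61&47&267&89&47&64&2&47\\
195&5,13&29&123&41&23&52&13&23&192&2,3&--\\
36&3&--&48&3&--&120&2,5&--&280&2,5&--\\
24&2&--&32&2&--&88&2&--&51&17&--\\
187&17&--&91&13&--&99&33&--&147&21&--\\
15&5&--&20&5&--&35&5&--&40&5&--\\
60&5&--&75&5&--&115&5&--&235&5&--
\end{tabular}
\end{table}

The rest of this section is needed only for Theorem~\ref{thgen}. For a prime $p\mid N$ let $U_p$ be the kernel of $H_N\to H_{N/p}$. By the class number formula \cite[Theorem~7.24]{Co13}, $|U_p|$ equals $p$ if $p^2\mid N$, and $p-(D/p)$ otherwise. The only exception is $N=p$ with $D=-3$ or~$-4$, where this number is divided by $3$ or~$2$ respectively.

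A character of $H_N$ is \textsl{primitive} if it is non-trivial on every~$U_p$. A primitive character of $H_N$ can factor through $H_{N'}$ only if $N\mid N'$.

For $s\in H_N$ we call the pair $(N,s)$ \textsl{regular} if $s\ne1$, all the $U_p$ are non-trivial, and the following does not hold:
\begin{equation}
\label{eexc}
6\mid N,\quad|U_2|=|U_3|=2,\quad\text{and $s$ is the product of the generators of $U_2,U_3$.}
\end{equation}

\begin{lemma}
\label{lchar}
Assume that $|DN^2|$ exceeds a suitable effective absolute constant. Let $(N,s)$ be regular, and let $B_1,B_2$ be subgroups of $H_N$ of order at least $900$. Then some primitive character is non-trivial on each of $\langle s\rangle$, $B_1$ and~$B_2$.
\end{lemma}

\begin{proof}
By the class number formula, the product of the $U_p$ is direct, unless $D\in\{-3,-4\}$ and $N$ is square-free. In that case the largest prime $p_0\mid N$ is large, so $B_3=U_{p_0}$ has order at least $900$, and the product of the other $U_p$ is direct. In either case let $U=U_{p_1}\times\dots\times U_{p_r}$ be this direct product. We list first the factors of order~$2$, of which there are at most two.

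Choose a character $\chi$ at random as follows. Its restrictions to the $U_{p_k}$ are independent and uniform among the non-trivial characters. Its extension from $U$ to $H_N$ is uniform.

For a subgroup $\Gamma$ of $H_N$ put $\Gamma_k=\Gamma\cap(U_{p_1}\cdots U_{p_k})$ and $m_k=[\Gamma_k:\Gamma_{k-1}]$. Given the first $k-1$ choices, the condition $\chi|_{\Gamma_k}=1$ prescribes $\chi$ on a subgroup of $U_{p_k}$ of order~$m_k$. If $m_k\ge2$ and $|U_{p_k}|\ge3$, its conditional probability is at most
$$
\frac{|U_{p_k}|}{m_k(|U_{p_k}|-1)}\le m_k^{-1/2},
$$
where we used that $m_k$ divides $|U_{p_k}|$. Given $\chi|_U$, the probability that $\chi|_\Gamma=1$ is at most $[\Gamma:\Gamma_r]^{-1}$.

Hence $\chi|_\Gamma=1$ has probability at most $(|\Gamma|/4)^{-1/2}$, which is at most $1/15$ for each~$B_i$. If $s$ lies outside the product of the factors of order~$2$, the same estimates show that $\chi(s)=1$ has probability at most $2^{-1/2}$. If $s$ lies in that product, then by regularity it generates one of its factors, and $\chi(s)=-1$. Since $2^{-1/2}+3/15<1$, the lemma follows.
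\end{proof}

\section{Proof of Theorems~\ref{thsum} and~\ref{thset}}
\label{ssum}

By a \textsl{balanced relation} we mean a finitely supported integer-valued function~$c$ on the singular moduli such that $\sum_xc(x)x=0$ and such that, for each~$\Delta$, the values of~$c$ at the singular moduli of discriminant~$\Delta$ add up to zero. Its support involves only discriminants with $h(\Delta)\ge2$. Galois conjugates of balanced relations are balanced relations.

\subsection{Equal fundamental discriminants}

\begin{lemma}
\label{lone}
A balanced relation with $|c|\le2$ that involves only one fundamental discriminant is zero.
\end{lemma}

\begin{proof}
Suppose not, and let $\Delta$ have the largest conductor in the support. After conjugating, $c(x_\Delta)\ne0$. Lowering the conductor by one lowers $X$ by at least $\pi\sqrt3$. Hence~\eqref{edom} gives
$$
\Bigl|\sum_xc(x)x\Bigr|\ge e^X\Bigl(0.94-2.06\sum_{k\ge1}e^{-k\pi\sqrt3}\Bigr)>0,
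$$
a contradiction.
\end{proof}

\subsection{Distinct fundamental discriminants}

\begin{proposition}
\label{pgenus}
A balanced relation with $|c|\le1$ is constant on every genus.
\end{proposition}

\begin{proof}
Let $c_K$ be the restriction of $c$ to the singular moduli with CM field~$K$. Let $L$ be a ring class field of~$K$ containing its support, and let $\tau\in\Gal(L/K)^2$. By Lemma~\ref{lsep}, $\tau$ fixes $\sum_xc_K(x)x$. So $c_K-c_K\circ\tau^{-1}$ is a balanced relation, and it is zero by Lemma~\ref{lone}.
\end{proof}

We now prove Theorem~\ref{thsum}. Suppose that $\sigma\in\Gal(\Qb/\Q)$ fixes $\sum\eps_ix_i$ but not all the~$x_i$. Discarding those that it fixes, we may assume that it moves every~$x_i$. Then
\begin{equation}
\label{esumrel}
\sum_i\eps_i(x_i-\sigma x_i)=0
\end{equation}
is a balanced relation with $|c|\le1$. Among the conjugates of $x_i$, only $x_i$ itself has coefficient~$\eps_i$. By Proposition~\ref{pgenus} its genus is $\{x_i\}$. Thus all the discriminants $\Delta_i$ of the $x_i$ are $2$-elementary.

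Let $\Delta=\Delta_1$ be the largest in absolute value. The fields $F_{\Delta_i}$ are abelian, so after conjugating~\eqref{esumrel} we may assume that $x_1$ is dominant. Average~\eqref{esumrel} over the automorphisms fixing~$F_\Delta$. The first term is unchanged, and the terms with $F_{\Delta_i}\cap F_\Delta=\Q$ become zero. By~\eqref{edom} we obtain
\begin{equation}
\label{eratio}
0.97\le1.03\sum_{\Delta'}\exp\bigl(\pi|\Delta'|^{1/2}-\pi|\Delta|^{1/2}\bigr),
\end{equation}
where $\Delta'$ runs through all $2$-elementary discriminants with $|\Delta'|<|\Delta|$ and $F_{\Delta'}\cap F_\Delta\ne\Q$.

If $\Delta$ is not in Table~\ref{ta}, then by Proposition~\ref{ptable} the sum is at most $\sum_{k\ge1}e^{-k\pi\sqrt3}+88e^{-10^4}<0.01$. If $\Delta$ is in the table, the sum is computed directly from the table. For $\Delta=-240$ it is less than $0.91$: the discriminants $-235$ and $-228$ contribute about $0.601$ and $0.292$, and the others about $0.016$ in total. For every other $\Delta$ it is less than~$0.6$. In all cases~\eqref{eratio} fails, and Theorem~\ref{thsum} is proved. \qed

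\subsection{Repeated discriminants}

We turn to Theorem~\ref{thset}. An automorphism $\sigma$ fixes $k_S$ if and only if $\sigma S=S$. If $\sigma$ fixes $\theta$, then $c=\mathbf 1_S-\mathbf 1_{\sigma S}$ is a balanced relation. It is constant on genera by Proposition~\ref{pgenus}.

If $\sigma$ also fixes all square roots of rational numbers, it acts on each $K[N]$ as an element of $H_N^2$, so it preserves each genus. Then $c$ has sum zero on each genus, whence $c=0$. This proves the first statement.

If $S$ involves only one fundamental discriminant, then $c=0$ by Lemma~\ref{lone}. In general, a non-zero $c$ takes the value~$1$ somewhere, hence on a complete genus, and this genus lies in~$S$. This proves the second statement.

For the third, fix a prime $p\equiv1\bmod4$. Consider the discriminants $-pm$ with $m\equiv3\bmod4$ and $M<m\le2M$. By genus theory, the singular moduli of discriminant $-pm$ split into two orbits $S_m,S_m'$ over $\Q(\sqrt p)$. Their sums are conjugate integers of this field, so their difference is $b_m\sqrt p$ with $b_m\in\Z$. By~\eqref{edom} we have $|b_m|\le2e^{\pi\sqrt{2pM}}$.

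There are at least $2^{M/4-1}$ sets of indices~$m$. For large $M$, two of them give the same value of $\sum b_m$. So there are disjoint sets $I,J$, not both empty, with $\sum_{m\in I}b_m=\sum_{m\in J}b_m$. The set
$$
S=\bigcup_{m\in I}S_m\cup\bigcup_{m\in J}S_m'
$$
has rational sum, and $k_S=\Q(\sqrt p)$. Now take such sets for $r$ different primes, using disjoint ranges of discriminants. For their union, $\theta\in\Q$ and $[k_S:\Q]=2^r$. \qed

\section{Proof of Theorem~\ref{thprod}}
\label{sprod}

Let $\theta=\prod x_i^{\eps_i}$, and let $\Delta_i$ be the discriminant of~$x_i$. As before, it suffices to obtain a contradiction from an automorphism $\sigma$ that fixes~$\theta$ and moves every~$x_i$. We then have
\begin{equation}
\label{eprodrel}
\prod_i(x_i/\sigma x_i)^{\eps_i}=1.
\end{equation}

\subsection{Reduction to Table~\ref{ta}}

Fix $i$. Write $\Delta=\Delta_i$, $K=\Q(\sqrt\Delta)$ and $H=\Gal(K(x_i)/K)$, and let $s\in H\smallsetminus\{1\}$ satisfy $\sigma x_i=sx_i$. For $g\in H$ put
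$$
\ell(g)=\log|gx_\Delta|,\qquad\psi(g)=\ell(g)-\ell(gs).
$$
By~\eqref{edom}, $\ell(g)<\ell(1)$ for $g\ne1$. Since the CM fields are distinct, Lemma~\ref{lsep} applied to~\eqref{eprodrel} shows that $\psi$ is constant on the cosets of~$H^2$.

The function $\ell(g)-\ell(gs^2)=\psi(g)+\psi(gs)$ is constant on $\langle s^2\rangle$ and has sum zero there. Hence $\ell(s^2)=\ell(1)$, that is, $s^2=1$. Then $\psi(s)=-\psi(1)\ne\psi(1)$, so $s\notin H^2$.

Suppose that $H^2$ contains some $\tau\ne1$. Then $h(\Delta)\ge4$, so $|\Delta|\ge39$. The equality $\psi(\tau)=\psi(1)$ reads $\ell(s\tau)=\ell(s)+\ell(\tau)-\ell(1)$. The classes $s$ and $\tau$ are non-trivial, distinct and not mutually inverse. So both have $a\ge2$, and one has $a\ge3$. Lemma~\ref{llow} and~\eqref{ebmz} give
$$
216|\Delta|^{-3/2}\le\frac{(e^{X/2}+2079)(e^{X/3}+2079)}{e^X-2079}\le5e^{-X/6}.
$$
This is impossible, since $|\Delta|^{3/2}e^{-X/6}\le\bigl(18/(\pi e)\bigr)^3<10$. Thus every $\Delta_i$ is $2$-elementary.

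By Proposition~\ref{ptable}, at most one of them, say $\Delta_1$, is missing from Table~\ref{ta}. Suppose that it is, and conjugate~\eqref{eprodrel} so that $x_1$ is dominant. Then
$$
\log|x_1/\sigma x_1|\ge X_{\Delta_1}/2-1>6840.
$$
For $i>1$, Lemma~\ref{llow} and~\eqref{edom} give
$$
\bigl|\log|x_i/\sigma x_i|\bigr|\le\pi|\Delta_i|^{1/2}+3\log(|\Delta_i|^{1/2}/6)+0.03.
$$
The sum of $|\Delta|^{1/2}$ over the table is less than $2040$. By concavity of the logarithm, the sum of these bounds over the whole table is less than
$$
2040\pi+264\log(2040/528)+3<6800.
$$
This contradicts~\eqref{eprodrel}. So all the $\Delta_i$ are in the table.

Call a square-free $d>1$ \textsl{active} if $\sigma\sqrt d=-\sqrt d$. Each $F_{\Delta_i}$ contains $\sqrt d$ for exactly $h(\Delta_i)/2$ active~$d$. Put $\chi_d(g)=g\sqrt d/\sqrt d$. For a homomorphism $v:\Qb^\times\to\R$ and for $\sqrt d\in F_\Delta$, set
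$$
\lambda_v(\Delta,d)=\frac{2}{h(\Delta)}\Bigl|\sum_{g\in\Gal(F_\Delta/\Q)}\chi_d(g)v(gx_\Delta)\Bigr|.
$$
If $d$ is active, the Galois average of $\chi_d(g)v(g\theta)$ is zero, because replacing $g$ by $g\sigma$ changes its sign. The $x_i$ with $\sqrt d\notin F_{\Delta_i}$ contribute nothing to this average. Hence, with suitable signs,
\begin{equation}
\label{elam}
\sum_{i:\ \sqrt d\in F_{\Delta_i}}\pm\lambda_v(\Delta_i,d)=0\qquad(d\text{ active}).
\end{equation}

\subsection{Finite places}
\label{ssprimes}

Let $\Delta$ be the first entry of Table~\ref{ta} that occurs among the~$\Delta_i$. Suppose that it is marked with a prime~$q$, and let $v$ be a valuation above~$q$. Every marked pair $(\Delta,q)$ satisfies the hypotheses of Lemma~\ref{lprime}(2). So exactly one term in the definition of $\lambda_v(\Delta,d)$ is non-zero, and $\lambda_v(\Delta,d)\ne0$ whenever $\sqrt d\in F_\Delta$.

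All conductors in the table are at most~$8$, so Lemma~\ref{lprime}(1) applies to every entry. By~\eqref{elam}, each of the $h(\Delta)/2$ active quadratic subfields of $F_\Delta$ must therefore lie in $F_{\Delta'}$ for a later entry $\Delta'$ for which~\eqref{egross} is solvable with this~$q$.

Inspection of~\eqref{egross} shows that these later entries are the ones marked with the same~$q$, together with
$$
120,\,280\quad(q=89);\qquad40,\,60\quad(q=29);\qquad32,\,36,\,192,\,280\quad(q=23).
$$
From the table, their fields contain altogether at most one quadratic subfield of~$F_\Delta$, and none when $h(\Delta)=2$. This is fewer than $h(\Delta)/2$, a contradiction. So only the $21$ unmarked entries can occur.

\subsection{The infinite place}

Now take $v=\log|\cdot|$. Evaluating the Fourier expansion of~$j$ at the roots of the reduced forms gives the following values, rounded to two decimals.
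$$
\begin{array}{r|l|l}
d&|\Delta|&\lambda_v(\Delta,d)\\ \hline
6&192&20.01\\
3&36,\ 48,\ 192&9.49,\ 14.02,\ 16.37\\
10&120,\ 280&10.56,\ 30.21\\
2&24,\ 32,\ 88,\ 120,\ 280&7.37,\ 12.32,\ 14.74,\ 16.28,\ 11.82\\
17&51,\ 187&15.41,\ 36.22
\end{array}
$$
In each row, every non-empty signed subsum exceeds $0.4$ in absolute value. If $h(\Delta_i)=4$, then of any two quadratic subfields of $F_{\Delta_i}$ at least one is active. By~\eqref{elam}, the first two rows therefore exclude $192$, $36$ and~$48$. The next two then exclude $120$, $280$, $24$, $32$ and~$88$, and the last excludes $51$ and $187$. For each of $91$, $99$ and $147$, the sum~\eqref{elam} has a single term, which is non-zero by~\eqref{edom}.

There remain the eight discriminants with $F_\Delta=\Q(\sqrt5)$. With $\varphi=(1+\sqrt5)/2$ and $\delta=0.1273$, the values of $\lambda_v(\Delta,5)/\log\varphi$ are as follows, with errors below $10^{-3}$.
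$$
\begin{array}{ccccc|ccc}
15&20&35&75&115&40&60&235\\ \hline
12-\delta&16+\delta&24&38-\delta&58+\delta&20.5704&33.2634&80.1662
\end{array}
$$
We check that no non-empty signed subsum of these numbers is within $0.01$ of zero.

A signed subsum of the first five has the form $2m+k\delta$ with $m,k\in\Z$ and $|k|\le4$. A non-empty signed subsum of the last three is at distance more than $0.015$ from all numbers of this form, unless it equals $\pm134$. So we would need $k=0$ and $|2m|\in\{0,134\}$.

If $k=0$, the four entries involving $\delta$ are either all absent, or contribute in absolute value one of
$$
16,\ 26,\ 28,\ 42,\ 54,\ 68,\ 70,\ 96,\ 124.
$$
Adding $0$ or $\pm24$ never gives $\pm134$, and gives $0$ only for the empty subsum. So~\eqref{elam} fails for $d=5$, and Theorem~\ref{thprod} is proved. \qed

\section{Proof of Theorem~\ref{thgen}}
\label{sgen}

Let $\sigma$ fix $\theta$. Discarding the $x_i$ that it fixes, we may again assume that it moves them all, and we must bound their discriminants. Fix one of their CM fields $K$, of discriminant~$D$. Let $f$ be the largest of the conductors $f_i$ of the $x_i$ with CM field~$K$. We assume that $\Delta=Df^2$ is large and derive a contradiction. All constants in this section, including those implicit in the word ``large'', are effective and absolute.

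\subsection{A relation between character sums}

Let $L$ be a ring class field of $K$ containing the $x_i$ with CM field~$K$, and put $G=\Gal(L/K)$. In the additive case let $u=\sum a_i(x_i-\sigma x_i)$ and $\nu(z)=z$. In the multiplicative case let $u=\prod(x_i/\sigma x_i)^{a_i}$ and $\nu(z)=\log|z|$. Here $i$ runs through the indices with CM field~$K$. Below, $N$ denotes a divisor of some $f_i$ with $N\ge f/3$.

By Tatuzawa's theorem~\cite{Ta51}, $L(1,(d/\cdot))\gg|d|^{-1/100}$ for all fundamental discriminants $d$, with at most one exception~$d_*$. We claim that $g\mapsto\nu(gu)$ is constant on the cosets of a subgroup $B\le G$ whose image $B_1$ in $H_N$ is large.

\begin{itemize}
\item If $D\ne d_*$, take $B=G^2$ and use Lemma~\ref{lsep}. The image is large because $h(DN^2)\gg|\Delta|^{1/3}$, while the number of genera is $O(|\Delta|^{1/4})$.
\item The case $D=d_*$ is treated after the proof has been completed for all other fields. The $x_i$ with other CM fields then have bounded discriminants, so $u$ lies in a fixed number field~$M$. Let $B$ be the subgroup fixing $L\cap M$. It has bounded index, and $h(DN^2)$ is large by the effective theorem of Goldfeld, Gross and Zagier~\cite{Go76,GZ86}.
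\end{itemize}

Call a character $\chi$ of $H_N$ \textsl{good} if it is primitive and non-trivial on~$B_1$. The Hecke $L$-function of a good character satisfies
\begin{equation}
\label{eL}
|L(1,\chi)|\gg|\Delta|^{-1/50}.
\end{equation}
Indeed, if $\chi^2\ne1$, one has the classical lower bound by a power of $1/\log|\Delta|$. It follows from $\zeta_K(z)^3|L(z,\chi)|^4|L(z,\chi^2)|\ge1$, since $(z-1)\zeta_K(z)$, $L(z,\chi^2)$ and $L'(z,\chi)$ are bounded by powers of $\log|\Delta|$ for $1<z\le2$. If $\chi^2=1$, then necessarily $D=d_*$. In that case $L(z,\chi)$ is the product of two Dirichlet $L$-functions, of fundamental discriminants $d_1,d_2\notin\{1,d_*\}$ with $|d_1d_2|\le|\Delta|$, and Tatuzawa's bound applies to both.

For a character $\chi$ of $H_m$ put
$$
T_m(\chi)=\sum_{g\in H_m}\chi(g)\nu(gx_{Dm^2}).
$$
Write $x_i=g_ix_{\Delta_i}$ and $\sigma x_i=s_ix_i$, with $g_i,s_i\in H_{f_i}$ and $s_i\ne1$. For a good character $\chi$ of $H_N$, the average of $\chi(g)\nu(gu)$ over $G$ is zero. Since $\chi$ is primitive, this means that
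\begin{equation}
\label{efour}
\sum_{i:\ N\mid f_i}\frac{a_i}{h(\Delta_i)}\,\bar\chi(g_i)\bigl(1-\bar\chi(s_i)\bigr)T_{f_i}(\chi)=0.
\end{equation}

We now choose $N$ so that at most two terms remain. Say $f=f_1$. There are three cases.
\begin{itemize}
\item The pair $(f,s_1)$ is regular. Take $N=f$.
\item Some $U_p\le H_f$ is trivial. Then $p=2$ splits in~$K$, and $f=2N$ with $N$ odd. Here $H_f=H_N$ and $(N,s_1)$ is regular.
\item The pair $(f,s_1)$ satisfies~\eqref{eexc}. Then $3$ splits in~$K$, and $f/3$ is even and prime to~$3$. If some $f_i$ equals $2f/3$, take $N=f_i$; the pair $(N,s_i)$ is regular because $4\mid N$ and $3\nmid N$. Otherwise take $N=f/3$; the image of $s_1$ in $H_N$ is non-trivial and gives a regular pair.
\end{itemize}
In all cases we obtain a regular pair $(N,s)$, elements $g_0,s'\in H_N$, and numbers $p\in\{1,2,3\}$ and $\alpha\in\Q$, such that
\begin{equation}
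\label{etwo}
\bigl(1-\bar\chi(s)\bigr)T_{pN}(\chi)=\alpha\,\bar\chi(g_0)\bigl(1-\bar\chi(s')\bigr)T_N(\chi)
\end{equation}
for every good character $\chi$ of~$H_N$. If $p=1$, then $\alpha=0$. If $p>1$, then $p\nmid N$ and $p=\gp\bar\gp$ splits in~$K$. If $p=3$, then $N$ is even.

Suppose that $p>1$, and define the quadratic unit $\xi>1$ by $\xi+\xi^{-1}=p+1$. By Schinzel's theorem~\cite{Sc74}, there is an effective $m_0\ge6$ such that, for each $m>m_0$, the unit $\xi$ has order exactly $m$ modulo some prime ideal. If $\gp^k$ is trivial in $H_N$ with $k\ge1$, then $p^k\ge|DN^2|/4$. Hence the subgroup $B_2$ of $H_N$ generated by $\gp^{m_0!}$ is large. If $p=1$, put $B_2=B_1$.

Lemma~\ref{lchar} now gives a good character $\chi_0$ with $\chi_0(s)\ne1$. If $p>1$, we may also require that the root of unity $\zeta=\chi_0(\gp)$ has order $m>m_0$.

\subsection{Linear combinations}

In the additive case all the character sums are real, and they are non-zero by~\eqref{edom}. So~\eqref{etwo} forces $\alpha\ne0$, and hence $p>1$. Put $Y=\pi|DN^2|^{1/2}$. Applying~\eqref{etwo} to $\chi_0$ and to $\bar\chi_0$, and using~\eqref{ebmz}, we obtain
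$$
\left|\frac{T_N(\chi_0)}{T_N(\bar\chi_0)}\right|=\left|\frac{T_{pN}(\chi_0)}{T_{pN}(\bar\chi_0)}\right|=1+O(|\Delta|e^{-Y}).
$$
The numbers $T_N(\chi_0)$ and $T_N(\bar\chi_0)$ have the same sign and are $O(e^Y)$. Therefore
\begin{equation}
\label{eim}
\sum_{g\in H_N}\Im\chi_0(g)\,\Im(gx_{DN^2})=\frac{T_N(\bar\chi_0)-T_N(\chi_0)}2=O(|\Delta|).
\end{equation}

The dominant singular modulus contributes nothing to the left-hand side. If $p=3$, no form has $a=2$, because $N$ is even. The forms with $a=p$ are $(p,\pm b,c)$ with $0<b<p$, and they correspond to the classes $\gp^{\pm1}$. Their singular moduli are $e^{Y/p}e^{\pm\pi ib/p}+O(1)$. Since $|\Im\zeta|\gg1/|\Delta|$, they contribute $\gg e^{Y/p}/|\Delta|$ in absolute value. The remaining forms contribute $O(|\Delta|e^{Y/(p+1)})$. For large $|\Delta|$ this contradicts~\eqref{eim}.

\subsection{Monomials}

Let $\eta$ be Dedekind's function, and put $\EE(z)=-\log\bigl((\Im z)^6|\eta(z)|^{24}\bigr)$. This function is invariant under the modular group, so we may regard it as a function of lattices. By~\eqref{ebmz} and Lemma~\ref{llow}, at the points of discriminant $DN^2$ or $Dp^2N^2$ we have
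$$
\log|j(z)|=\EE(z)+O(\log|\Delta|).
$$
Define $E_N(\chi)$ and $E_{pN}(\chi)$ like $T_N(\chi)$ and $T_{pN}(\chi)$, with $\EE$ in place of $\log|j|$. Parseval's identity gives
\begin{equation}
\label{epars}
\frac1{|H_N|}\sum_\chi\Bigl(|T_N(\chi)-E_N(\chi)|^2+|T_{pN}(\chi)-E_{pN}(\chi)|^2\Bigr)\ll|\Delta|^{1/2}\log^3|\Delta|,
\end{equation}
where $\chi$ runs through all characters of~$H_N$.

For a non-trivial primitive $\chi$, Kronecker's first limit formula (see~\cite{La87}) gives $E_N(\chi)=(6/\pi)|DN^2|^{1/2}L(1,\chi)$. Here the invertible ideals not prime to~$N$ do not contribute: for a prime $r\mid N$, those of a given norm divisible by~$r$ are evenly distributed in each coset of~$U_r$. By~\eqref{eL},
\begin{equation}
\label{eE}
|E_N(\chi)|\gg|\Delta|^{0.48}\qquad(\chi\text{ good}).
\end{equation}

Define $P\in\Z[H_N]$ by $P=1$ if $p=1$, and $P=p+1-[\gp]-[\gp]^{-1}$ otherwise. Then
\begin{equation}
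\label{ehecke}
E_{pN}(\chi)=\bar\chi(P)E_N(\chi)\qquad(\chi\ne1).
\end{equation}
To see this for $p>1$, note that by the product formula for $\eta$, the sum of $\EE$ over the $p+1$ sublattices of index $p$ of a lattice $\ga$ equals $(p+1)\EE(\ga)$ plus a constant. If $\ga$ is an invertible ideal of the order of conductor~$N$, these sublattices are $\gp\ga$, $\bar\gp\ga$, and representatives of the $p-1$ classes of $H_{pN}$ above the class of~$\ga$. Summing against $\chi$ gives~\eqref{ehecke}.

Choose $\tau\in B_1$, and $\tau_r\in U_r$ for each prime $r\mid N$, all outside the kernel of~$\chi_0$. In $\Z[H_N]$ put
$$
W=(1-\tau)\prod_{r\mid N}(1-\tau_r),\qquad A=W(1-s)P,\qquad A'=Wg_0(1-s').
$$
Every $\chi$ with $\chi(W)\ne0$ is good. Also $\chi_0(A)\ne0$, so $A\ne0$. The sums of the absolute values of the coefficients of $W$, $A$ and $A'$ are $O(|\Delta|^{1/100})$.

Multiply~\eqref{etwo} by $\bar\chi(W)$. The resulting identity holds for every character of~$H_N$. If $A'=0$, its right-hand side vanishes, and we replace $\alpha$ by~$0$. Now substitute~\eqref{ehecke}, and use \eqref{epars}, \eqref{eE} and Parseval's identity. Writing $\|\cdot\|$ for the Euclidean norm of the vector of coefficients, we find
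\begin{equation}
\label{eclose}
\|A-\alpha A'\|\ll(1+|\alpha|)|\Delta|^{-1/5}.
\end{equation}

Since $\|A\|\ge1$, this excludes $\alpha=0$. Hence $p>1$ and $\|A'\|\ge1$, and~\eqref{eclose} gives $|\alpha|\ll|\Delta|^{1/100}$. The $2\times2$ minors of the pair $(A,A')$ are integers of absolute value at most $\|A-\alpha A'\|\,\|A'\|<1$. So they vanish, and $A=\alpha'A'$ with $\alpha'\in\Q^\times$. Applying $\chi_0$ gives
$$
(p+1-\zeta-\zeta^{-1})\bigl(1-\chi_0(s)\bigr)=\alpha'\chi_0(g_0)\bigl(1-\chi_0(s')\bigr).
$$
For any root of unity $\mu$, the ideal $(1-\mu)$ is Galois-invariant. Hence the numbers
$$
p+1-\zeta^k-\zeta^{-k}=\xi^{-1}(\xi-\zeta^k)(\xi-\zeta^{-k}),\qquad k\in(\Z/m\Z)^\times,
$$
all generate the same ideal.

Take a prime of $\Q(\xi,\zeta)$ modulo which $\xi$ has order~$m$. It does not divide~$m$, so $\xi\equiv\zeta^k$ for exactly one $k\in(\Z/m\Z)^\times$. It therefore divides the number above for exactly two values of~$k$. Since $m>6$, there are more than two values of~$k$. This contradiction completes the proof of Theorem~\ref{thgen}. \qed

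\end{document}
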